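\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\LL{\mathcal L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Prescribed noncyclotomic spectrum]{Integer symmetric matrices with\\ prescribed noncyclotomic spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost every totally real monic integer polynomial of given degree $n\ge3$ becomes the characteristic polynomial of an integer symmetric matrix when it is multiplied by a polynomial with all its roots in $[-2,2]$. The multiplier, and hence the size of the matrix, depends only on $n$. We also show that almost every Salem number of each degree is the Mahler measure of an integer symmetric matrix.
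\end{abstract}

\maketitle

\section{Statement of results}

Let $f$ be a monic integer polynomial of degree $n$ that is \emph{totally real}, meaning that all its roots are real. Write $M(f)$ for the Mahler measure of $z^nf(z+1/z)$. Only the roots of $f$ outside $[-2,2]$ contribute to $M(f)$, and we call $f$ \emph{cyclotomic} if there are none. The Mahler measure of an integer symmetric matrix is the value of $M$ at its characteristic polynomial. We say that $f$ is \emph{realisable} if $fg$ is the characteristic polynomial of an integer symmetric matrix for some cyclotomic $g$. Outside $[-2,2]$, the eigenvalues of this matrix are exactly the roots of $f$, with the same multiplicities, and so its Mahler measure is $M(f)$.

Which polynomials are realisable? McKee and Smyth \cite{MS} answered this at the bottom of the range, by listing the integer symmetric matrices of Mahler measure below $1.3$. They thereby settled Lehmer's problem for these matrices. Their list also shows that realisability is a severe restriction there: $33$ of the $47$ known Salem numbers below $1.3$ are missing from it.

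In the positive direction, Estes \cite{E} proved that every totally real algebraic integer is an eigenvalue of an integer symmetric matrix, and Bass, Estes and Guralnick \cite{BEG} bounded the size of the matrix in terms of the degree. These theorems do not confine the remaining eigenvalues to $[-2,2]$, so they do not determine the Mahler measure. Particular families of Salem numbers were obtained from graphs in \cite{MSgraphs}.

Our main theorem says that, asymptotically, having real roots is the only condition. Let $\F_n(X)$ be the set of monic integer polynomials of degree $n$ with all their roots in $[-X,X]$. Define cyclotomic polynomials $t_k$ by
\[
t_k(z+1/z)=z^{2^k}+z^{-2^k}\qquad(k\ge1).
\]

\begin{theorem}\label{T:main}
Let $n\ge3$. The proportion of polynomials in $\F_n(X)$ that are realisable tends to $1$ as $X\to\infty$. More precisely, there is an integer $s=s(n)$ such that
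\begin{equation}\label{eq:shape}
f(x)\,t_n(x)^{2n+9}\,x^{s}
\end{equation}
is the characteristic polynomial of an integer symmetric matrix for all but $o(|\F_n(X)|)$ of the $f\in\F_n(X)$.
\end{theorem}

Salem numbers correspond to polynomials with just one root outside $[-2,2]$. These form a thin subset of $\F_n(X)$, about which Theorem \ref{T:main} says nothing. For them we have a separate result.

\begin{theorem}\label{T:Salem}
Let $n\ge2$. Among the Salem numbers $\tau\le Q$ of degree $2n$, the proportion that are Mahler measures of integer symmetric matrices tends to $1$ as $Q\to\infty$. Furthermore, for every Salem number $\tau$, the positive integers $m$ for which $\tau^m$ is such a Mahler measure have density $1$. In both statements the matrices can be taken to have a single, simple, eigenvalue outside $[-2,2]$.
\end{theorem}

Theorem \ref{T:main} is deduced from the following criterion, which applies to individual polynomials.

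\begin{theorem}\label{T:criterion}
For each $n\ge2$ there are constants $c$ and $s$ with the following property. Let $f$ be irreducible and totally real of degree $n$, with every root of modulus at least $c$. Let $\alpha$ be a root of $f$, and let $\mathfrak d$ be the different of $\Q(\alpha)$. Suppose that the ideal $(\alpha)$ has a divisor $\mathfrak q$ of norm at least $c$ such that $\mathfrak q\mathfrak d$ is a square in the narrow class group. Then \eqref{eq:shape} is the characteristic polynomial of an integer symmetric matrix. The hypothesis on $\mathfrak q$ holds automatically if the narrow class number is odd.
\end{theorem}

The cyclotomic factor in Theorem \ref{T:main} cannot in general be omitted, because of a $2$-adic obstruction of the kind that excludes $x^2-3$. Let $n\equiv2\pmod4$, and suppose that $f$ is separable and that $\Q_2[x]/(f)$ is a product of copies of $\Q_2(i)$. This holds for a positive proportion of $\F_n(X)$. A symmetric matrix with characteristic polynomial $f$ would split $\Q_2^n$ into an odd number of orthogonal planes, each with determinant equal to minus a norm from $\Q_2(i)$. This is impossible, since $-1$ is not such a norm.

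A related problem is to find a symmetric matrix with \emph{minimal} polynomial $f$. Estes and Guralnick \cite{EG} conjectured that this can be done for every separable totally real $f$, but there are counterexamples \cite{D,MS,MY}. Recently Elgamal \cite{El} used equidistribution of adelic orbits to show that $f^4$ is a characteristic polynomial whenever $f$ is irreducible and totally real, defines a primitive field, and has large discriminant. As he points out, his method does not reach multiplicity two, where the relevant orthogonal group is a torus. For multiplicity one that group is finite. We too move a lattice in an adelic orbit, but we use the orthogonal groups of the \emph{cyclotomic} eigenspaces. No equidistribution theorem is needed. An averaging argument, in the manner of Conway and Thompson \cite[Chapter II, \S9]{MH}, is enough.

Our results concern large polynomials of fixed degree. They give no new lower bound in Lehmer's problem, which asks about small Mahler measure and unbounded degree. We have not computed the constants, and our proof of Theorem \ref{T:main} does not cover $n=2$.

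\section{Some definitions}

A \emph{lattice} is a free $\Z$-module $L$ of finite rank with a nondegenerate symmetric bilinear form taking rational values. It need not be definite. We write $L^\vee$ for its dual, and $\det L$ for the modulus of its Gram determinant. The lattice is \emph{integral} if $L\subseteq L^\vee$, and \emph{unimodular} if $L=L^\vee$. A hat denotes the tensor product with $\widehat\Z=\prod_p\Z_p$. A lattice in a rational space $V$ is determined by its completion $\widehat L\subset\widehat V$, and every compact open subgroup of $\widehat V$ is such a completion.

If $L$ is positive definite, then $\min L$ is the least value of $\langle v,v\rangle$ for $0\ne v\in L$, and
\[
\Theta(L)=\sum_{v\in L}\exp(-\langle v,v\rangle).
\]
For fixed rank $n$, a packing argument shows that $\Theta(L)\ll1+(\min L)^{-n/2}$, and that $\Theta(L)\to1$ as $\min L\to\infty$. Applying the same argument to the dual, after Poisson summation, gives
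\begin{equation}\label{eq:Poisson}
\Theta(L)\ll(\det L)^{-1/2}\bigl(1+(\min L^\vee)^{-n/2}\bigr).
\end{equation}

Let $\lambda_k$ be a root of $t_k$. The field $E_k=\Q(\lambda_k)$ is the maximal real subfield of the field of $2^{k+2}$th roots of unity. It is cyclic of degree $2^k$, its ring of integers is $O_k=\Z[\lambda_k]$, and its different is generated by $\delta_k=t_k'(\lambda_k)$. We use these fields because of the following classical fact, due to Weber.

\begin{lemma}\label{L:Weber}
Every pattern of signs at the real places of $E_k$ is taken by a unit.
\end{lemma}

\begin{proof}
The sign patterns form a free module of rank one over the local ring $\mathbb F_2[\mathrm{Gal}(E_k/\Q)]$. The unit $1-\lambda_k$ has norm $t_k(1)=-1$. Its pattern therefore lies outside the maximal ideal, and generates the module.
\end{proof}

An $O_k$-module with an $E_k$-valued symmetric bilinear form $q$ will be regarded as a lattice by means of $\langle u,v\rangle=\Tr_{E_k/\Q}q(u,v)$. We need two kinds of unimodular lattice of this type. A \emph{unit line} is $O_k$ with $q(u,v)=\eta uv/\delta_k$, where $\eta$ is a unit. The \emph{hyperbolic plane} is $O_k^2$ with $q((y,z),(y',z'))=(yz'+y'z)/\delta_k$.

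\section{Lattices of large minimum}

\subsection{From lattices to matrices}

The embedding in the next lemma is a special case of a theorem of Hsia, Kitaoka and Kneser \cite{HKK}. This case has a short direct proof.

\begin{lemma}\label{L:matrix}
For each $r$ there are constants $R$ and $N$ with the following property. Let $L$ be a positive definite integral lattice of rank $r$ with $\min L\ge R$. Let $T$ be a self-adjoint operator with $TL^\vee\subseteq L$. Then $L$ embeds isometrically in $\Z^N$, and $x^{N-r}\det(x-T)$ is the characteristic polynomial of an integer symmetric matrix.
\end{lemma}

\begin{proof}
Let $G=(g_{ij})$ be a Minkowski-reduced Gram matrix of $L$. Then $g_{11}\le\dots\le g_{rr}$, and $|g_{ij}|\le g_{ii}$ for all $i,j$. Also $G-2\epsilon\diag G$ is positive definite for some $\epsilon=\epsilon(r)>0$. Write $G-\epsilon\diag G=YY^{\mathsf T}$ with $Y$ real and lower triangular. Then $y_{jj}^2\ge\epsilon g_{jj}$, and induction on $j$ gives $y_{ij}\ll\sqrt{g_{jj}}$.

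Round each entry of $Y$ to a nearest integer, obtaining $Z$. The integer matrix $G-ZZ^{\mathsf T}$ differs from $\epsilon\diag G$ by $O(\min(g_{ii},g_{jj})^{1/2})$ in position $(i,j)$. It is therefore diagonally dominant when $g_{11}$ is large. Its quadratic form is then a nonnegative integer combination of the forms $x_i^2$ and $(x_i\pm x_j)^2$. By the four squares theorem, the form $G$ is a sum of boundedly many squares of integer linear forms. This gives the embedding.

Let $P$ be the orthogonal projection of $\R^N$ onto the span of $L$. Then $P\Z^N\subseteq L^\vee$, so $TP$ maps $\Z^N$ into $L\subseteq\Z^N$. The operator $TP$ is self-adjoint, and has the stated characteristic polynomial.
\end{proof}

\subsection{A mean value estimate}

Let $(V,q)$ be a totally positive definite quadratic space of dimension $r\ge5$ over a totally real field $E$, with adele ring $\mathbb A$. Give $V\otimes_E\mathbb A$ and $\mathbb A$ the Haar measures for which $V$ and $E$ have covolume $1$. Siegel's formula, in the form given by Weil \cite{W}, states that for every Schwartz--Bruhat function $\Phi$ on $V\otimes_E\mathbb A$,
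\begin{equation}\label{eq:SW}
\int\sum_{0\ne v\in V}\Phi(g^{-1}v)\,dg=\sum_{a\in E}F_\Phi(a).
\end{equation}
Here $dg$ is the invariant probability measure on $\mathrm O(V)(E)\backslash\mathrm O(V)(\mathbb A)$, and $F_\Phi$ is the continuous density of the image of $\Phi(v)\,dv$ under $v\mapsto q(v,v)$.

\begin{lemma}\label{L:mean}
Take $E=E_k$, and let $\ell$ be a positive integer. Let $M\subset V$ be an integral $O_k$-lattice such that $\widehat M$ has three completed hyperbolic planes as an orthogonal summand. Then for every $w\in\widehat M^\vee$,
\[
\int\sum_{0\ne v\in V\cap g(w+\ell^{-1}\widehat M)}\exp(-\langle v,v\rangle)\,dg\ll(\det M)^{-1/2}.
\]
The implied constant depends only on $k$, $r$ and $\ell$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:SW}, with $\Phi$ equal to $\exp(-\langle v,v\rangle)$ at the infinite places and to the indicator function of $w+\ell^{-1}\widehat M$ at the finite places. The integral of $\Phi$ is a constant times $(\det M)^{-1/2}$. Dividing by this integral, we obtain the law of a random vector $v$ whose components at the different places are independent. It suffices to show that the density of $q(v,v)$ has bounded sum over $E$.

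At a finite place $\mathfrak p$, each hyperbolic plane contributes to $q(v,v)$ an independent summand $2yz/\delta_k$. Here $y$ and $z$ are independent and uniform on cosets of $\ell^{-1}O_{k,\mathfrak p}$. Averaging first over $z$, we see that the Fourier transform of the law of this summand at $\xi$ has modulus at most $\min(1,c_{\mathfrak p}/|\xi|_{\mathfrak p})$. The constant $c_{\mathfrak p}$ does not depend on the cosets, and equals $1$ if $\mathfrak p\nmid2\ell\delta_k$. The local density of $q(v,v)$ is therefore at most
\[
\int\min(1,c_{\mathfrak p}/|\xi|_{\mathfrak p})^3\,d\xi .
\]
This is always finite, and is $1+O(\mathrm N\mathfrak p^{-2})$ when $\mathfrak p\nmid2\ell\delta_k$. So the product of the densities at the finite places is bounded.

Next, $q(\widehat M^\vee,\widehat M)\subseteq\delta_k^{-1}\widehat O_k$. Hence the $a\in E$ that contribute to the sum lie in a single coset of $\ell^{-2}\delta_k^{-1}O_k$. At each real place, $q(v,v)$ has a fixed gamma distribution, whose density is bounded and decays exponentially. The product of these densities has uniformly bounded sum over every coset of a fixed lattice in $E\otimes\R$.
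\end{proof}

\section{The construction}

All three theorems rest on the following result.

\begin{proposition}\label{P:main}
For all integers $n\ge2$ and $\kappa\ge1$ there is a constant $\Delta\ge1$ with the following property. Let $f$ be irreducible and totally real of degree $n$, with discriminant $D$. Let $I$ be a nonempty subset of $\{1,\dots,\kappa\}$, and put $C=\prod_{k\in I}t_k$. Let $(\Lambda_0,b)$ be an integral lattice with a self-adjoint operator $T$, such that $T$ has characteristic polynomial $f$ and $T\Lambda_0^\vee\subseteq\Lambda_0$. Suppose that
\begin{itemize}
\item[(i)] the form $b(C(T)u,v)$ is positive definite;
\item[(ii)] $\det\Lambda_0\ge\Delta$;
\item[(iii)] $|\Res(f,t_k)|\ge\Delta D|f(0)|$ for every $k\in I$.
\end{itemize}
Then $f(x)C(x)^{2n+9}x^s$ is the characteristic polynomial of an integer symmetric matrix, where $s$ depends only on $n$ and $I$.
\end{proposition}

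The proof occupies this section. We build an indefinite unimodular lattice (Section \ref{SS:uni}), and replace it by a family of definite lattices (Section \ref{SS:def}). We then show that one member of the family has large minimum (Sections \ref{SS:av} and \ref{SS:end}). Implied constants depend only on $n$ and $\kappa$. For $S\subseteq I$ we write
\[
S'=I\setminus S,\qquad C_S=\prod_{k\in S}t_k,\qquad N_S=|\Res(f,C_S)|.
\]

\subsection{A unimodular lattice}\label{SS:uni}

First glue $\Lambda_0$ to its negative, by putting
\[
\Lambda=\{(u,v)\in\Lambda_0^\vee\oplus\Lambda_0^\vee:u-v\in\Lambda_0\},\qquad
\beta((u,v),(u',v'))=b(u,u')-b(v,v').
\]
This lattice is integral, and contains $\Lambda_0\oplus\Lambda_0$ with index $\det\Lambda_0$. It is therefore unimodular. Since $T\Lambda_0^\vee\subseteq\Lambda_0$, the self-adjoint operator $U(u,v)=(Tu,0)$ preserves $\Lambda$.

Let $P(x)=(x-U)C(x)$, a monic polynomial with self-adjoint coefficients. Define
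\[
\LL=\Lambda[x]/P\Lambda[x],
\]
and let $\langle u,v\rangle$ be the coefficient of $x^{-1}$ in the expansion at infinity of $\beta(P^{-1}u,v)$. This is a well-defined integral symmetric form on $\LL$, and multiplication by $x$ is self-adjoint for it. With respect to $\LL=\bigoplus_{i<\deg P}\Lambda x^i$, the Gram matrix has zero blocks above the antidiagonal and copies of $\beta$ on it. Hence $\LL$ is unimodular.

The operator $x$ has characteristic polynomial $\det P=x^nfC^{2n}$. It is annihilated by the squarefree polynomial $xfC$, because $Uf(U)=0$. So there is an orthogonal decomposition
\[
\LL\otimes\Q=V_f\perp V_0\perp\bigoplus_{k\in I}V_k
\]
into the kernels of $f(x)$, $x$ and the $t_k(x)$. We record three facts about it. For $v\in\LL$, let $\varepsilon(v)$ be the first component of $v(U)\in\Lambda$.

\smallskip
(a) \emph{The map $\varepsilon$ vanishes on $V_0$ and on the $V_k$. It identifies $V_f$ with $\Lambda_0\otimes\Q$, carrying the form to $b(C(T)^{-1}u,v)$. In particular $V_f$ is positive definite.}

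Indeed $\varepsilon$ is onto over $\Q$, it satisfies $\varepsilon(xv)=T\varepsilon(v)$, and $\dim V_f=n$. If $u,v\in V_f$, then $\beta(P^{-1}u,v)$ has finite poles only at the roots of $f$. The sum of its residues there is $b(C(T)^{-1}\varepsilon(u),\varepsilon(v))$. Definiteness follows from (i).

\smallskip
(b) \emph{If $v\in\LL$ has zero component in $V_0$ and in $V_k$ for every $k\in S'$, then $\varepsilon(v)$ belongs to $\Lambda_S:=C_{S'}(T)\Lambda_0$.}

Indeed $v$ reduces to zero modulo $t_k$ for $k\in S'$, so $v=C_{S'}v'$ with $v'\in\Lambda[x]$. The second component of $v(U)$ depends only on the $V_0$-component of $v$, so it is zero. As $C_{S'}(0)\ne0$, the second component of $v'(U)\in\Lambda$ is zero too. Its first component therefore lies in $\Lambda_0$. The same argument works over each $\Z_p$.

\smallskip
(c) \emph{We have $\det(\LL\cap V_k)\ge|\Res(f,t_k)|$.}

Indeed multiplication by $P/t_k$ identifies $\Lambda[x]/t_k\Lambda[x]$ with $\LL\cap V_k$. The form becomes the unimodular residue form of $\Lambda[x]/t_k\Lambda[x]$, twisted by the operator $P/t_k$. The determinant of this operator is $\pm\Res(t_k,x^nf\cdot(C/t_k)^{2n})$, a nonzero multiple of $\Res(f,t_k)$.

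\subsection{A family of definite lattices}\label{SS:def}

Each $V_k$ is a vector space of dimension $2n$ over $E_k$, with $x$ acting as $\lambda_k$. Its form is the trace of a unique symmetric $E_k$-bilinear form. For each $k\in I$, add to $\LL$, as orthogonal summands, three hyperbolic planes and three unit lines over $O_k$. By Lemma \ref{L:Weber}, we can choose the lines so that the negative index of inertia of the enlarged $V_k$ is divisible by $4$ at every real place.

We keep the names $\LL$ and $V_k$ for the enlarged objects, and extend $\varepsilon$ by zero. Then $\LL$ is still unimodular, $\dim_{E_k}V_k=2n+9$, and (a)--(c) still hold. Put $M_k=\LL\cap V_k$.

At each real place, $V_k$ now has the determinant and Hasse invariant of a positive definite space. By the existence theorem for quadratic spaces with prescribed localisations \cite[72:1]{OM}, there is a totally positive definite space $W_k$ over $E_k$ that is isometric to $V_k$ at every finite place. At a nondyadic place, unimodular lattices in isometric spaces are isometric \cite[\S92]{OM}. The local isometries can therefore be chosen to form an $E_k$-linear isometry $\phi_k:\widehat V_k\to\widehat W_k$.

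Let $L=\LL\cap V_0^\perp$. As $\LL$ is unimodular, $L^\vee$ is the orthogonal projection of $\LL$ to $V_0^\perp$. Hence $xL^\vee=x\LL\subseteq L$.

Given a tuple $g=(g_k)_{k\in I}$ of elements of the adelic orthogonal groups of the $W_k$, apply to $\widehat L$ the map that is the identity on $\widehat V_f$ and is $g_k\phi_k$ on $\widehat V_k$. The image is the completion of a lattice
\[
L_g\subset V_f\perp\bigoplus_{k\in I}W_k .
\]
The map is an isometry commuting with $x$. So $L_g$ is integral and satisfies $xL_g^\vee\subseteq L_g$. Moreover $L_g$ is positive definite, and $x$ acts on it with characteristic polynomial $fC^{2n+9}$. By Lemma \ref{L:matrix}, it remains only to find $g$ for which $\min L_g$ is large.

\subsection{Averaging over the family}\label{SS:av}

Choose a positive integer $\ell\ll1$ such that $\ell$ times each idempotent of $\Q[x]/(C)$ lies in $\Z[x]/(C)$. If a vector of $\widehat L$ has zero component in $\widehat V_f$, then its component in $\widehat V_k$ lies in $\ell^{-1}\widehat M_k$.

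Sort the vectors $(u,(v_k)_{k\in I})$ of $L_g$ according to their component $u\in V_f$ and the set $S=\{k:v_k\ne0\}$. By (b), and with the identification (a), we have $u\in\Lambda_S$. For each $u$ that occurs, fix a vector of $\widehat L$ with this $V_f$-component, and let $w_k(u)$ be its component in $\widehat V_k$. Then $w_k(u)$ belongs to $\widehat M_k^\vee$ and does not depend on $g$. By the choice of $\ell$,
\[
v_k\in g_k\phi_k\bigl(w_k(u)+\ell^{-1}\widehat M_k\bigr).
\]
It follows that
\[
\Theta(L_g)\le\Theta(\Lambda_\emptyset)+\sum_{S\ne\emptyset}\ \sum_{u\in\Lambda_S}\exp(-\langle u,u\rangle)\prod_{k\in S}\ \sum_{v_k}\exp(-\langle v_k,v_k\rangle).
\]
Here $v_k$ runs over the nonzero vectors of $W_k$ in the coset just displayed, and values of $u$ that do not occur are omitted. Now average over the $g_k$ independently. By Lemma \ref{L:mean} and (c), there is a tuple $g$ with
\begin{equation}\label{eq:average}
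\Theta(L_g)\le\Theta(\Lambda_\emptyset)+O\Bigl(\sum_{S\ne\emptyset}\Theta(\Lambda_S)\,N_S^{-1/2}\Bigr).
\end{equation}

\subsection{The lattices $\Lambda_S$}\label{SS:end}

Let $\alpha$ be a root of $f$, and put $\Gamma=D|f(0)|$. Suppose that $h$ is a rational function for which the form $b(h(T)u,v)$ is positive definite. We claim that
\begin{equation}\label{eq:AMGM}
b(h(T)u,u)\ge\bigl(|\mathrm N h(\alpha)|/\Gamma\bigr)^{1/n}\qquad(0\ne u\in\Lambda_0^\vee).
\end{equation}
To see this, define $\xi\in\Q(\alpha)$ by $b(p(T)u,u)=\Tr(p(\alpha)\xi)$ for all $p\in\Q[x]$. Since $Tu\in\Lambda_0$, the number $\alpha\xi$ lies in the trace dual $f'(\alpha)^{-1}\Z[\alpha]$ of $\Z[\alpha]$. By definiteness $h(\alpha)\xi$ is totally positive. In particular $\xi\ne0$, so $|\mathrm N\xi|\ge1/\Gamma$. The inequality of the arithmetic and geometric means now gives \eqref{eq:AMGM}.

By (a), the lattice $\Lambda_S$ is isometric to $\Lambda_0$ with the form $b(h(T)u,v)$, where $h=C_{S'}/C_S$. Its dual is isometric to $\Lambda_0^\vee$ with the form $b(h(T)^{-1}u,v)$. Therefore
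\[
\det\Lambda_S\ge\frac{\Delta N_{S'}}{N_S},\qquad
\min\Lambda_S^\vee\ge\Bigl(\frac{N_S}{\Gamma N_{S'}}\Bigr)^{1/n},\qquad
\min\Lambda_\emptyset\ge\Bigl(\frac{N_I}{\Gamma}\Bigr)^{1/n}\ge\Delta^{1/n}.
\]
If $S\ne\emptyset$ then $N_S\ge\Gamma$ by (iii), and so \eqref{eq:Poisson} gives
\[
\Theta(\Lambda_S)N_S^{-1/2}\ll(\Delta N_{S'})^{-1/2}+\Bigl(\frac{\Gamma}{\Delta N_S}\Bigr)^{1/2}\ll\Delta^{-1/2}.
\]
Thus the right-hand side of \eqref{eq:average} tends to $1$ as $\Delta\to\infty$, uniformly in all the other data. Let $R$ be the constant of Lemma \ref{L:matrix} for the rank of $L_g$. For $\Delta$ large enough we have $\Theta(L_g)<1+\exp(-R)$, and hence $\min L_g>R$. This proves Proposition \ref{P:main}.\qed

\subsection{Proof of Theorem \ref{T:criterion}}

By hypothesis $\mathfrak q\mathfrak d^{-1}=\lambda\mathfrak a^2$, for some fractional ideal $\mathfrak a$ and some totally positive $\lambda$. We use the classical trace form construction, as in \cite{B,EG}. Let $\Lambda_0=\mathfrak a$ and $b(u,v)=\Tr(\lambda uv)$, and let $T$ be multiplication by $\alpha$. Then $\Lambda_0^\vee=\mathfrak a\mathfrak q^{-1}$. So $\Lambda_0$ is integral, $T\Lambda_0^\vee\subseteq\Lambda_0$, and $\det\Lambda_0=\mathrm N\mathfrak q\ge c$.

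Take $I=\{n\}$. For real $x$ with $|x|\ge2$ we have $t_n(x)\ge(|x|/2)^{2^n}$. Hence (i) holds if $c\ge2$, and $|\Res(f,t_n)|\gg|f(0)|^{2^n}\ge|f(0)|^{2n}$. On the other hand $D\ll|f(0)|^{2n-2}$, since all roots of $f$ have modulus at least $1$. As $|f(0)|\ge c^n$, conditions (ii) and (iii) hold when $c$ is large, and Proposition \ref{P:main} applies. If the narrow class number is odd, we may take $\mathfrak q=(\alpha)$.\qed

\section{Remarks concerning narrow class groups}

In this section and the next, $n\ge3$ is fixed, $X$ is large, and $\nu=n(n+1)/2$. Write $f=x^n+a_1x^{n-1}+\dots+a_n$. Then $f\in\F_n(X)$ precisely when $(a_1/X,\dots,a_n/X^n)$ lies in a fixed compact semialgebraic set of positive volume. So $|\F_n(X)|\asymp X^\nu$, and these points equidistribute in that set, as do the coefficients in residue classes. Almost all $f\in\F_n(X)$ are irreducible, because the proportion that are reducible modulo each of the first $j$ primes tends to zero with $1/j$.

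For irreducible $f$, let $K_f=\Q[x]/(f)$, and let $H_f$ be the narrow class group of $K_f$ modulo squares. By class field theory, the nontrivial characters of $H_f$ correspond to the quadratic extensions of $K_f$ that are unramified at all finite places. Such a character takes the value $-1$ exactly at the primes that are inert in the extension. We show that $H_f$ is usually small, and that each of these extensions usually has many small inert primes.

\subsection{The size of $H_f$}

The next lemma is a crude form of the orbit counting of Bhargava and Gross \cite{BG}. Siad \cite{Si} has much more precise results for monogenic fields. We include a proof because we need a bound with no local conditions on $f$.

\begin{lemma}\label{L:size}
The sum of $|H_f|$ over the irreducible $f\in\F_n(X)$ is $O(X^\nu)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a root of $f$. The finite group $\Pic\Z[\alpha]$ maps onto the class group of $K_f$, so $|H_f|\le2^n|(\Pic\Z[\alpha])[2]|$. It therefore suffices to count pairs $(f,[\mathfrak a])$, where $\mathfrak a$ is an invertible ideal of $\Z[\alpha]$ whose square is principal, say $\mathfrak a^2=(\delta)$.

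Put $\lambda=1/(\delta f'(\alpha))$. The form $b(u,v)=\Tr(\lambda uv)$ is unimodular on $\mathfrak a$. Give $\mathfrak a$ also the Euclidean norm $|u|^2=\sum_\sigma|\sigma\lambda|(\sigma u)^2$, where $\sigma$ runs over the real embeddings. Then $|b(u,v)|\le|u||v|$ and $|\alpha u|\le X|u|$. Let $m_1\le\dots\le m_n$ be the successive minima of $|\cdot|$. The Euclidean dual of $\mathfrak a$ is isometric to $\mathfrak a$, by a change of signs of coordinates, so the transference theorem gives $m_im_{n+1-i}\asymp1$. Also $m_{i+1}\le Xm_i$, because $\alpha$ preserves no proper nonzero rational subspace. Define $y_i$ by $X^{2y_i}=m_i/m_{n+1-i}$. Then
\[
m_i\asymp X^{y_i},\qquad y_{n+1-i}=-y_i,\qquad d_i:=y_i-y_{i-1}\in[0,1].
\]
The gaps $d_j$ with $j>(n+1)/2$ determine the $y_i$. Divide the cube in which these gaps lie into cells of side about $1/\log X$. We count the pairs $(f,[\mathfrak a])$ belonging to one cell.

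Choose a basis $e_1,\dots,e_n$ of $\mathfrak a$ with $|e_i|\ll m_i$. By adding to each $e_j$ multiples of the earlier $e_i$, we obtain at least $\prod_{i<j}m_j/m_i$ such bases. Each gives a pair of integer symmetric matrices $(b(e_i,e_j))$ and $(b(\alpha e_i,e_j))$, with entries $O(m_im_j)$ and $O(Xm_im_j)$. This pair determines $(f,[\mathfrak a])$. Two bases give the same pair only if they differ by multiplication by an element of $K_f$ whose square is $1$. Writing $y_+=\max(y,0)$, we conclude that the cell contributes $O(X^{\nu+E})$, where
\[
\nu+E=\sum_{i\le j}\bigl((y_i+y_j)_++(1+y_i+y_j)_+\bigr)-\sum_{i<j}(y_j-y_i).
\]

Put $\psi(y)=y_++(y-1)_+$, so that $\psi(y)=2y-\min(1,y)$ for $y\ge0$. Using $y_+=y+(-y)_+$ and the symmetry of the $y_i$ about $0$, we find
\[
E=\sum_{i\le j}\psi(y_i+y_j)-\sum_{i<j}(y_j-y_i)
=\frac12\sum_j\psi(2y_j)-\frac12\sum_{i<j}\min(1,y_j-y_i).
\]
Grouping the pairs by the index further from the middle gives $E=\sum_{j>(n+1)/2}E_j$, with
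\[
E_j=(2y_j-1)_+-\sum_{n+1-j<i<j}\min(1,y_j-y_i).
\]
Write $\|d\|=\min(d,1-d)$, and suppose that $j\ge(n+3)/2$. Each term of the last sum is at least $d_{i+1}$, so the sum is at least $2y_j-d_j$. Also $y_j\ge d_j$. Hence
\[
E_j\le d_j-\min(1,2y_j)\le-\|d_j\|.
\]
When $n$ is even there remains the index $j=n/2+1$, for which $E_j=0$. Here we use $n\ge4$. With $d=d_j$ and $d'=d_{j+1}$ we have
\[
E_{j+1}=(d+2d'-1)_+-d'-\min(1,d+d').
\]
This is at most $-d$ if $d+2d'\le1$, and at most $d-1$ otherwise. So $E_{j+1}\le-\|d_j\|$ as well.

In all cases, then, $E\le-\frac12\sum_{j>(n+1)/2}\|d_j\|$. The sum of $X^E$ over the cells is bounded by a product of convergent geometric series.
\end{proof}

\subsection{Small inert primes}

We write $D_F$ for the modulus of the discriminant of a number field $F$. We use the following theorem of Lemke Oliver and Smith \cite[\S1.2]{LOS}. Fix $d\ge2$ and $0<\epsilon<1$. Then there are a constant $c_0>0$ and a set of \emph{bad} fields, of which $O(Y^{2\epsilon})$ have $D_F\le Y$, with this property. If $F\ne\Q$ is Galois of degree at most $d$ and is not bad, then every faithful irreducible character $\rho$ of $\mathrm{Gal}(F/\Q)$ satisfies
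\begin{equation}\label{eq:LOS}
\Bigl|\sum_{p\le t,\ p\nmid D_F}\rho(\mathrm{Frob}_p)\Bigr|\le\frac t{\log t}\exp\bigl(-c_0\sqrt{\log t}\bigr)
\quad\text{for all }t\ge(\log D_F)^{2+d/(2\epsilon)}.
\end{equation}

Put $Z=\exp(\sqrt{\log X})$.

\begin{lemma}\label{L:primes}
There is a constant $c_1=c_1(n)>0$ such that all but $o(X^\nu)$ of the irreducible $f\in\F_n(X)$ have the following property. For every quadratic extension $K'$ of $K_f$ that is unramified at all finite places,
\[
\sum_p\frac1p\ge c_1\log\log X,
\]
where the sum is over those $p\le Z$ that are norms of primes of $K_f$ inert in $K'$.
\end{lemma}

\begin{proof}
Take $d=2^nn!$ and $\epsilon=1/(8nd)$. Let $F$ be a field of degree at most $d$, and let $r$ be the product of the primes that ramify in it. Then $D_F\ll r^d$. We first count the irreducible $f\in\F_n(X)$ whose discriminant is divisible by $r$. There are none unless $r\le(2X)^{n^2}$. As a polynomial in $a_n$, the discriminant has degree $n-1$ and leading coefficient $\pm n^n$. So, given the other coefficients, $a_n$ lies in one of at most $n^{\omega(r)}$ classes modulo $r$, where $\omega(r)$ is the number of primes dividing $r$. The count is therefore
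\[
\ll X^\nu n^{\omega(r)}(r^{-1}+X^{-n})\ll X^\nu r^{-1/(2n)}\ll X^\nu D_F^{-1/(2nd)}.
\]
By the choice of $\epsilon$, the sum of $D_F^{-1/(2nd)}$ over the bad fields converges. Hence for each $\eta>0$ there is a finite set $\mathcal B$ of fields, independent of $X$, with the following property. For all but $\eta X^\nu$ of our $f$, every bad field that ramifies only at primes dividing the discriminant of $f$ belongs to $\mathcal B$.

Take such an $f$, and let $\widetilde K$ be the Galois closure of $K'$ over $\Q$. It has degree at most $d$, and it ramifies only at the $O(\log X)$ primes that divide the discriminant of $f$. Every nontrivial irreducible character $\rho$ of $\mathrm{Gal}(\widetilde K/\Q)$ is a faithful character for some Galois subfield $F\ne\Q$, and $\log D_F\ll\log X$. We apply \eqref{eq:LOS} if $F$ is not bad, and the ordinary Chebotarev theorem if $F\in\mathcal B$. In either case
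\[
\sum_{p\le t,\ p\nmid D_{\widetilde K}}\rho(\mathrm{Frob}_p)=o(t/\log t)
\]
as $X\to\infty$, uniformly in $f$ and in $t\ge(\log X)^{3+d/(2\epsilon)}$. So, for $t$ in this range, each conjugacy class is the Frobenius class of at least $t/(2d\log t)$ primes $p\le t$.

Choose the class of an element that fixes $K_f$ but not $K'$. Each prime in this class is the norm of a prime of $K_f$ that is inert in $K'$. Partial summation gives the stated bound, with $c_1$ independent of $\eta$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

Divide the irreducible members of $\F_n(X)$ into classes under translation. The class of $f$ consists of the polynomials $f(x+j)$, with $j$ running over an interval $J$ of integers. The members of a class all define the same field.

Let $\eta>0$. By Lemma \ref{L:size} there is a constant $B$ such that the classes with $|H_f|>B$ contain at most $\eta X^\nu$ polynomials. Discard these classes. Discard also the classes for which the conclusion of Lemma \ref{L:primes} fails, and those with $|J|<\sqrt X$. A polynomial in a class of the last kind has a root within $\sqrt X$ of $\pm X$, so there are $o(X^\nu)$ of these.

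Consider a class that remains. Let $\alpha$ be a root of one of its members, and let $\chi$ be a nontrivial character of $H_f$. For each prime $p$ supplied by Lemma \ref{L:primes}, choose a prime $\mathfrak p$ of norm $p$ with $\chi(\mathfrak p)=-1$. The condition $\mathfrak p\mid\alpha-j$ defines one residue class of $j$ modulo $p$. Since $Z^2\le|J|$, the large sieve shows that the number of $j\in J$ lying in none of these classes is
\[
\ll|J|\Bigl(\sum_p\frac1p\Bigr)^{-1}\ll\frac{|J|}{\log\log X}.
\]
There are fewer than $B$ characters $\chi$. So, apart from $O(B|J|/\log\log X)$ values of $j$, no nontrivial character is trivial on all the primes of norm at most $Z$ that divide $\alpha-j$. These primes then generate $H_f$.

Finally, only $o(X^\nu)$ members of $\F_n(X)$ have a root in $[-\sqrt X,\sqrt X]$. Thus all but $(\eta+o(1))X^\nu$ of the $f\in\F_n(X)$ have the following three properties, where $\alpha$ now denotes a root of $f$ itself:
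\begin{itemize}
\item $f$ is irreducible, and all its roots exceed $\sqrt X$ in modulus;
\item $|H_f|\le B$;
\item the prime divisors of $\alpha$ of norm at most $Z$ generate $H_f$.
\end{itemize}
For such an $f$, the class of $\alpha\mathfrak d$ in $H_f$ contains a product $\mathfrak r$ of at most $B$ distinct primes of this kind. Then $\mathfrak q=\alpha\mathfrak r^{-1}$ is a divisor of $(\alpha)$, and $\mathfrak q\mathfrak d$ is a square in the narrow class group. Moreover $\mathrm N\mathfrak q\ge X^{n/2}Z^{-B}$, which tends to infinity with $X$. So Theorem \ref{T:criterion} applies to $f$ when $X$ is large. As $\eta$ was arbitrary, Theorem \ref{T:main} follows.\qed

\section{Salem numbers: proof of Theorem \ref{T:Salem}}

Let $\tau$ be a Salem number of degree $2n$, and let $f$ be the minimal polynomial of $\alpha=\tau+1/\tau$. Then $M(f)=\tau$, and the other roots of $f$ are $\alpha_i=2\cos\theta_i$, with
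\[
\theta=(\theta_2,\dots,\theta_n)\in(0,\pi)^{n-1}.
\]
It suffices to show that $f$ is realisable for the $\tau$ in question. No class groups are needed here, because the signs of the numbers $t_k(\alpha_i)=2\cos2^k\theta_i$ can be used instead.

For $\kappa>n$, let $\mathcal U_\kappa$ be the open set of those $\theta\in(0,\pi)^{n-1}$ such that
\begin{itemize}
\item $\cos2^k\theta_i\ne0$ for all $i$ and all $0\le k\le\kappa$;
\item the vectors $(\operatorname{sgn}\cos2^k\theta_i)_i$, for $n<k\le\kappa$, generate the group $\{\pm1\}^{n-1}$.
\end{itemize}
The sign of $\cos2^k\theta_i$ records whether the $k$th and $(k+1)$th binary digits of $\theta_i/\pi$ agree. For uniformly random $\theta$, these signs are therefore independent and unbiased. So the complement of $\mathcal U_\kappa$ has relative measure at most $2^{n-1}2^{n-\kappa}$.

\begin{lemma}\label{L:Salem}
Let $\mathcal K$ be a compact subset of $\mathcal U_\kappa$. If $\theta\in\mathcal K$, and $\tau$ is sufficiently large in terms of $\kappa$ and $\mathcal K$, then $f$ is realisable.
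\end{lemma}

\begin{proof}
Let $\Lambda_0=\Z[\alpha]$ and $b(u,v)=\Tr(\alpha uv/f'(\alpha))$, and let $T$ be multiplication by $\alpha$. Then $\Lambda_0^\vee=\alpha^{-1}\Lambda_0$, and $\det\Lambda_0=|f(0)|\asymp\tau$. By the definition of $\mathcal U_\kappa$, there is a set $I$ with $n\in I\subseteq\{n,\dots,\kappa\}$ such that $C=\prod_{k\in I}t_k$ satisfies
\[
\alpha_iC(\alpha_i)/f'(\alpha_i)>0\qquad(2\le i\le n).
\]
The same inequality holds at $\alpha$, which is the largest root of $f$ and exceeds $2$. This gives condition (i) of Proposition \ref{P:main}. For $k\in I$ we have $|\Res(f,t_k)|\gg\tau^{2^k}\ge\tau^{2n}$, whereas $D|f(0)|\ll\tau^{2n-1}$. So (ii) and (iii) hold when $\tau$ is large.
\end{proof}

Given $\eta>0$, choose $\kappa$ and a finite union $\mathcal K\subset\mathcal U_\kappa$ of closed boxes, in such a way that the closure $\mathcal E$ of $[0,\pi]^{n-1}\setminus\mathcal K$ has measure less than $\eta$.

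For the first statement of the theorem, write $f=(x-\alpha)g_\theta$, where $g_\theta=\prod_{i\ge2}(x-2\cos\theta_i)$. Identify the polynomials of degree less than $n$ with $\R^n$. Then $f-x^n$ is an integer point within $O(1)$ of $-\alpha g_\theta$. The set
\[
\{-yg_\theta:0\le y\le1,\ \theta\in\mathcal E\}
\]
is compact and has volume $O(\eta)$. So at most $(O(\eta)+o(1))Q^n$ Salem numbers $\tau\le Q$ of degree $2n$ have $\theta\in\mathcal E$. Lemma \ref{L:Salem} applies to all but finitely many of the others. G\"otze and Gusakova \cite{GG} showed that the number of Salem numbers $\tau\le Q$ of degree $2n$ is asymptotic to a positive constant times $Q^n$. Letting $\eta\to0$ proves the first statement.

For the second, recall that every power $\tau^m$ is a Salem number of degree $2n$, and that $\pi,\theta_2,\dots,\theta_n$ are linearly independent over $\Q$ \cite[Chapter III]{Sa}. The angles of $\tau^m$ are the $m\theta_i$, folded into $[0,\pi]$. By Weyl's theorem they are equidistributed in $[0,\pi]^{n-1}$. So the $m$ for which they lie in $\mathcal E$ have density $O(\eta)$, and Lemma \ref{L:Salem} applies to all other large $m$.\qed

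\end{document}
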